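# Unconditional well-posedness and exponential relaxation in the energy space for planar compressible MHD without resistivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar isentropic viscous MHD without resistivity on an interval, with an arbitrary longitudinal magnetic field. Every datum of finite energy generates exactly one finite-energy distributional solution. The initial density may vanish on an arbitrary set of less than full measure, and the initial density and magnetic field may be unbounded. The solution satisfies the energy equality, depends continuously on the data, and converges exponentially to an explicit equilibrium.

## 1. Introduction

On $\Omega=(0,1)$ we study
$$
\rho_t+(\rho u)_x=0,\qquad b_t+(ub)_x=\beta w_x,\qquad (\rho v)_t+(\rho uv)_x=\Sigma_x,\qquad v|_{\partial\Omega}=0. \tag{1.1}
$$
Here $v=(u,w)\in\mathbb R\times\mathbb R^2$ is the velocity, $b\in\mathbb R^2$ is the transverse field, and the constant $\beta\in\mathbb R$ is the longitudinal field. The stress is
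$$
\Sigma=(\sigma,S),\qquad \sigma=\mu u_x-P,\qquad S=\nu w_x+\beta b,\qquad P=A\rho^\gamma+\tfrac12|b|^2,
$$
with $A,\mu,\nu>0$ and $\gamma>1$. The energy and the dissipation are
$$
E=\int\big(\tfrac12\rho|v|^2+W\big)dx,\quad W=\frac{A\rho^\gamma}{\gamma-1}+\frac{|b|^2}2,\qquad \mathcal D=\int(\mu u_x^2+\nu|w_x|^2)\,dx .
$$
We write $\langle f\rangle=\int_0^1f$. *Finite-energy data* are those with
$$
0\le\rho_0\in L^\gamma,\qquad \langle\rho_0\rangle=1,\qquad b_0\in L^2,\qquad \sqrt{\rho_0}\,v_0\in L^2 .
$$
Any positive mass can be scaled to one. The data are *regular* if also $\rho_0,b_0\in H^1$, $\min\rho_0>0$ and $v_0\in H_0^1$.

**Definition.** A *weak solution* on $Q=\Omega\times(0,T)$ is a triple with $\rho\ge0$, $E\in L^\infty(0,T)$ and $v\in L^2(0,T;H^1_0)$ that satisfies (1.1), with data $(\rho_0,b_0,\rho_0v_0)$, in the sense of distributions. The test functions lie in $C_c^\infty([0,1]\times[0,T))$ for the first two equations and in $C_c^\infty(\Omega\times[0,T))$ for the third.

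No energy inequality, renormalization property or flow map is assumed.

### Previous results

For $\beta=0$, $w=0$ and scalar $b$, Jiang and Zhang [5] constructed global strong solutions. Li and Sun [10] proved existence, uniqueness, Lipschitz stability and exponential $L^2$ decay of Lagrangian weak solutions when $\rho_0,1/\rho_0,b_0\in L^\infty$ and $u_0\in L^2$. They obtained $H^1$ decay when also $\rho_0,b_0\in W^{1,\infty}$ and $u_0\in H_0^1$.

For $\beta\ne0$, large strong solutions of non-isentropic versions of (1.1) were constructed by Y. Li [9] and by J. Li and M. Li [8]. The latter allow vacuum, with bounded density and one derivative in $L^2$ for the other unknowns. These are estimates on finite time intervals. The large-data stability results I know for $\beta\neq0$, such as [4], use resistivity.

For the Navier–Stokes case $b=w=0$, existence of finite-energy solutions belongs to Lions' theory [11]. The closest uniqueness results are the following.

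- Tan, Wang and Zhang [13] treat bounded densities with vacuum, for more general constitutive laws. Their decay rate depends on the energy and on $\sup\rho_0$. They prove uniqueness for $u_0\in H^1$, in a class requiring $u_x\in L^1_tL^\infty_x$.
- Li, Qu and Zhang [7] prove uniqueness on the torus for continuous positive densities and momentum in $C_tL^2_x$. They indicate a local extension to continuous densities with vacuum, and construct non-unique singular solutions with momentum below $L^2$.

### New results

**Theorem 1.** For every $\beta\in\mathbb R$ and all finite-energy data the following hold.

**(a)** There is a global weak solution. Every weak solution with the same data, on any interval $(0,T)$, coincides with it.

**(b)** For a.e. $t$, $E(t)+\int_0^t\mathcal D=E_0$ and $\|P(t)\|_\infty\le C(1+1/t)$. Here $C$ depends only on the parameters and $E_0$.

**(c)** The velocity $u$ has a unique flow $X(y,t)$ with $X(y,0)=y$. It is absolutely continuous in $y$, and $J=X_y$ satisfies $(\rho\circ X)J=\rho_0$ and
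$$
C_T^{-1}\omega\le J\le C_T\,\omega\quad(t\le T),\qquad \omega:=1+t^{1/\gamma}\rho_0(y)+t^{1/2}|b_0(y)|. \tag{1.2}
$$

**(d)** If $(\rho_0^n,b_0^n,\sqrt{\rho_0^n}v_0^n)\to(\rho_0,b_0,\sqrt{\rho_0}v_0)$ in $L^\gamma\times L^2\times L^2$, then $(\rho^n,b^n,v^n)\to(\rho,b,v)$ in $L^\gamma(Q)\times L^2(Q)\times L^2(0,T;H_0^1)$ for every $T$.

By (1.2), the rate $1/t$ in (b) is attained whenever $\rho_0$ is unbounded.

To describe the equilibrium, put $\bar b=\langle b_0\rangle$.

- If $\beta\ne0$, the equilibrium is $(\rho,v,b)=(1,0,\bar b)$. Set $J_\infty=\rho_0$, $\Pi=A$, $P_\infty=A+\frac12|\bar b|^2$ and $B=b-\bar b$.
- If $\beta=0$, set $J_\infty=0$ where $\rho_0=|b_0|=0$. Elsewhere let $J_\infty(y)>0$ solve
$$
A(\rho_0/J_\infty)^\gamma+\tfrac12|b_0/J_\infty|^2=\Pi,
$$
with the constant $\Pi$ chosen so that $\langle J_\infty\rangle=1$. At equilibrium the particle $y$ has Jacobian $J_\infty$, density $\rho_0/J_\infty$ and field $b_0/J_\infty$. Set $P_\infty=\Pi$ and $B=0$.

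In the second case the root is continuous in $(\rho_0,b_0,\Pi)$, strictly decreasing in $\Pi$ where it is positive, and satisfies
$$
\max\{(A/\Pi)^{1/\gamma}\rho_0,\ |b_0|/\sqrt{2\Pi}\}\le J_\infty\le(2A/\Pi)^{1/\gamma}\rho_0+|b_0|/\sqrt\Pi. \tag{1.3}
$$
Hence $\Pi$ exists, is unique, depends continuously on the data, and obeys $A\le\Pi\le C(E_0)$.

In both cases define $z$ by $z\circ X=J_\infty/J$, and let $\mathcal E=E-E_\infty$, where $E_\infty$ is the energy of the equilibrium. Thus $z=\rho$ if $\beta\ne0$. In the setting of [10], $z$ is the ratio $\tau_s/\tau$ of the stationary to the actual specific volume.

**Theorem 2.** For all finite-energy data the following hold for a.e. $t$.

**(a)** $0\le\mathcal E(t)\le3\mathcal E(0)e^{-ct}$. The rate $c>0$ depends only on $A,\mu,\nu$ and, when $\beta\ne0$, on $\beta$ and $|\bar b|$.

**(b)** For $t\ge1$, $\ \|v\|_{H^1}^2+\|z-1\|_2^2+\|B\|_2^2\le Ce^{-ct}$.

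**(c)** For $t\ge1$ and a.e. $y$,
$$
J\,\big(|z-1|^2+|B|^2\big)\circ X\le C(1+\rho_0+|b_0|)\,e^{-c't}.
$$
Here and in (b), $C$ and $c'>0$ depend only on the parameters and $E_0$. In particular $(z-1,B)\to0$ exponentially in $L^\infty$ in each of two cases:

- $\beta=0$ and $\operatorname{ess\,inf}(\rho_0+|b_0|)>0$;
- $\beta\ne0$ and $(1+|b_0|)/\rho_0\in L^\infty$.

If $\rho_0,1/\rho_0,b_0\in L^\infty$, then $\rho,1/\rho,b$ are bounded uniformly in time.

**(d)** For regular data, $(z-1,B,v)\to0$ exponentially in $H^1$.

Compared with the existence, uniqueness and decay theorems of [10], these results remove all pointwise hypotheses on the data and cover the full planar system. They also give uniqueness among all Eulerian weak solutions, and uniform convergence under the hypotheses of [10]. To my knowledge, the uniqueness in Theorem 1 is new even for the Navier–Stokes equations, and Theorem 2 for $\beta\ne0$ is new even for smooth large data without vacuum. In the energy topology I prove continuous dependence, not Lipschitz dependence.

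**Method.** The weight $g$ below comes from the Kazhikhov–Shelukhin representation [6]. The pressure multiplier follows Lions [11], and the flux estimate follows Hoff [2] and Li–Li [8], who introduced the transverse flux $S$. The Lyapunov functional is modelled on [10, 12]. Non-formation of vacuum for Navier–Stokes weak solutions goes back to Hoff and Smoller [3].

The main new ingredient is that the integral of $gS$ along particle paths is bounded, and stable, at the energy level. This gives the formula (3.13) for the magnetic field and removes any need for a Lipschitz bound on the velocity.

## 2. A transport lemma

Let $u\in L^2(0,T;H_0^1)$. A *trajectory* is an absolutely continuous $\xi:[0,T]\to[0,1]$ with $\xi'=u(\xi,t)$. By Carathéodory's theorem at least one starts from each point. The maximum and minimum of two trajectories are trajectories. A *material interval* is $I(t)=(\xi_1(t),\xi_2(t))$, where $\xi_1\le\xi_2$ are trajectories.

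We write $Df=G$, with datum $f_0\in L^1$, if $f\in L^2(Q)$, $G\in L^1(Q)$ and
$$
\iint\big[f(\varphi_t+(u\varphi)_x)+G\varphi\big]+\int f_0\varphi(\cdot,0)=0\qquad\forall\varphi\in C_c^\infty([0,1]\times[0,T)). \tag{2.1}
$$
For bounded $f\in W^{1,1}(Q)$ with $f_x\in L^\infty_tL^1_x$, this means $Df=f_t+uf_x$.

**Lemma 3.**

1. If $Df=G$, with $f$ possibly vector valued, and $F\in C^1$ has bounded gradient, then $DF(f)=\nabla F(f)\cdot G$ with datum $F(f_0)$.
2. If $Df_i=G_i$, $f_1$ and its datum are bounded, and $G_1\in L^2$, then $D(f_1f_2)=f_1G_2+f_2G_1$, with the product datum.
3. If $Df=G$ and $I$ is a material interval, then for a.e. $t$
$$
\int_{I(t)}f=\int_{I(0)}f_0+\int_0^t\!\!\int_{I(s)}(G+u_xf). \tag{2.2}
$$

*Proof.* Extend all functions by zero in $x$, and let $f_\varepsilon$ denote mollification in $x$. The commutator lemma ([1]; [11, Vol. 1, Lemma 2.3]) states that $\partial_x((uf)_\varepsilon-uf_\varepsilon)\to0$ in $L^1$ when $u\in L^2_tH^1_x$ and $f\in L^2_{t,x}$. Thus $\partial_tf_\varepsilon+u\partial_xf_\varepsilon\to G$ in $L^1$, with $f_\varepsilon(0)=(f_0)_\varepsilon$. The ordinary chain rule gives (1) in the limit. For (2), apply (1) to the product of smooth truncations of $f_1,f_2$ and use dominated convergence.

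For (3), test (2.1) with $\phi(t)\eta((x-\xi(t))/\varepsilon)$, where $\eta$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. The terms containing $\eta'$ are bounded by
$$
\frac C\varepsilon\int_0^T\!\!\int_\xi^{\xi+\varepsilon}|f|\,|u-u(\xi,t)|\le C\int_0^T\|f\|_{L^2(\xi,\xi+\varepsilon)}\|u_x\|_2\,dt\to0 .
$$
This proves (2.2) for $(0,\xi(t))$. Subtract two such identities. ∎

We also use the following fact, proved by comparing $f$ with its averages over short $x$-intervals.

**(H)** Bounds for $f_x$ in $L^\infty_tL^p_x$, $p>1$, and for $f_t$ in $L^2_tL^1_x$ give a bound for a Hölder seminorm of $f$ on $\overline Q$.

## 3. Structure of an arbitrary weak solution

Fix any weak solution on $Q$. Constants, including those implicit in $\simeq$, depend only on the parameters and on upper bounds for $T$, $E_0$, $\|E\|_\infty$ and $\int_0^T\mathcal D$.

### Step 1. The momentum potential

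The mass is one, and $\rho v$ is bounded in $L^\infty_tL^{\gamma_*}_x$ with $\gamma_*=2\gamma/(\gamma+1)>1$. Put
$$
\Phi=(\Psi,\chi)=\int_0^x\rho_0v_0+\int_0^t(\Sigma-\rho uv),\qquad g=e^{\Psi/\mu}.
$$
The momentum equation says that $\Phi_x=\rho v$. By (H), $\Phi$ is continuous and $|\Phi|\le C$. Therefore
$$
D\Phi=\Sigma,\qquad Dg=g\sigma/\mu,\qquad g\simeq1. \tag{3.1}
$$
For a material interval $I$, (2.2) gives
$$
k_I(t):=\int_{I(t)}\frac{dx}g\simeq|I(t)|,\qquad \mu k_I'=\int_{I(t)}\frac Pg\,dx\ge0. \tag{3.2}
$$

### Step 2. The density becomes bounded

Let $M=\int_0^x\rho$. Then $M_t=-\rho u$, and $M$ is continuous by (H). For $0<a<1$ set $\xi(a,t)=\min\{x:M(x,t)=a\}$. The map $\xi(\cdot,t)$ pushes Lebesgue measure forward to $\rho\,dx$. For $\phi\in C[0,1]$,
$$
\frac d{dt}\int_0^1\phi(a)\xi(a,t)\,da=\frac d{dt}\int_0^1\!\!\int_{M(x,t)}^1\phi\,da\,dx=\int\phi(M)\rho u\,dx=\int_0^1\phi(a)\,u(\xi(a,t),t)\,da .
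$$
So for a.e. $a$, $\xi(a,\cdot)$ agrees a.e. with a trajectory, and $M=a$ along that trajectory by continuity.

Let $I$ be the material interval between two such levels $a<a'$. It carries mass $a'-a$. Jensen's inequality and (3.2) give $k_I'\ge c(a'-a)^\gamma k_I^{1-\gamma}$, and hence $|I(t)|\ge ct^{1/\gamma}(a'-a)$. These levels are dense, so
$$
\rho\le Ct^{-1/\gamma}. \tag{3.3}
$$
In particular $\iint\rho^2\le C\int_0^Tt^{-1/\gamma}dt\le C$. Thus, in the sense of (2.1),
$$
D\rho=-\rho u_x,\qquad Db=-bu_x+\beta w_x. \tag{3.4}
$$

### Step 3. The pressure is square integrable

For $\phi$ vanishing at $x=0,1$, the momentum equation gives
$$
\frac d{dt}\int\rho v\cdot\phi=\int\rho v\cdot(\phi_t+u\phi_x)-\int\Sigma\cdot\phi_x \tag{3.5}
$$
as distributions on $(0,T)$. By odd reflection and mollification, it suffices that $\phi_x\in L^\infty$ and $\phi_t\in L^1_tL^\infty_x$ locally in time.

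If $f$ is bounded and $G=Df+u_xf$, then
$$
F:=\int_0^xf-x\langle f\rangle\quad\text{satisfies}\quad F_t+uF_x=\int_0^xG-x\langle G\rangle-u\langle f\rangle. \tag{3.6}
$$
Take $f=P/(1+\varepsilon P)$, a $C^1$ function of $(\rho,b)$ with bounded gradient. By Lemma 3 and (3.4), $|G|\le Cf|u_x|+C|b||w_x|$. Also $\langle f\rangle\le C$.

With $\phi=(F,0)$, (3.5) gives $|\iint\sigma f|\le C+C\|G\|_{L^1}$. Since $P=\mu u_x-\sigma$,
$$
\iint f^2\le\iint Pf\le C+C\|f\|_{L^2(Q)} .
$$
Letting $\varepsilon\to0$ yields
$$
\|P\|_{L^2(Q)}+\|\Sigma\|_{L^2(Q)}\le C. \tag{3.7}
$$
Away from $t=0$, the functions $\rho v$, $\rho uv$ and $\Sigma$ are now in $L^2$. There $g\in H^1$, and (3.5) holds for space-time $H^1$ functions $\phi$ vanishing at $x=0,1$.

### Step 4. A bounded transverse potential

We claim that there is $\theta:Q\to\mathbb R^2$ with
$$
\|\theta\|_\infty\le C,\qquad D\theta=\frac\beta\nu gS,\qquad\text{datum }0. \tag{3.8}
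$$
Let $\varphi\in C_c^\infty([0,1]\times[0,T);\mathbb R^2)$ and $G=\varphi_t+(u\varphi)_x$. Integrating the equation for $|\varphi|$ backward from $T$ gives $\sup_t\|\varphi\|_1\le\|G\|_{L^1(Q)}$.

Define $F$ by (3.6) with $f=\varphi$, and take $\phi=(0,gF)$ in (3.5). Since $g_x=g\rho u/\mu$,
$$
\int gS\cdot\varphi=-\frac d{dt}\int g\rho w\cdot F+\int g\rho w\cdot(F_t+uF_x)+\langle\varphi\rangle\cdot\int gS+\frac1\mu\int g\rho(\sigma w-uS)\cdot F .
$$
By (3.3), (3.7) and $\gamma>1$,
$$
\iint\rho|v||\Sigma|\le C\int_0^Tt^{-1/(2\gamma)}\|\Sigma\|_2\,dt\le C .
$$
Hence $|\iint gS\cdot\varphi|\le C\|G\|_{L^1(Q)}$. By the Hahn–Banach theorem, the functional $G\mapsto-\frac\beta\nu\iint gS\cdot\varphi$ is represented by some $\theta\in L^\infty(Q)$ of norm at most $C$. This is (3.8).

### Step 5. The flow

Put $\kappa=\beta^2/\nu$ and $r=gb-\theta$. Lemma 3(2), (3.1), (3.4) and (3.8) give
$$
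D(g\rho)=-\frac P\mu\,g\rho,\qquad Dr=-\Big(\kappa+\frac P\mu\Big)(r+\theta). \tag{3.9}
$$
Let $q=(g\rho)^\gamma+(|r|-\|\theta\|_\infty)_+^2$. Then $q\le CP$, $P\le C(1+q)$, and the datum satisfies $q_0\le CP_0$. For $q_\varepsilon=q/(1+\varepsilon q)$, Lemma 3(1) gives
$$
Dq_\varepsilon\le-\frac{qP}{\mu(1+\varepsilon q)^2}.
$$
Applying (2.2) to $q_\varepsilon/g$, we get
$$
\int_{I(t)}\frac{q_\varepsilon}g\le\int_{I(0)}\frac{q_0}{g_0}+\iint_Q\frac P{\mu g}\Big(q_\varepsilon-\frac q{(1+\varepsilon q)^2}\Big).
$$
The last term tends to zero by (3.7) and dominated convergence. Thus $\int_{I(t)}q\le C\int_{I(0)}P_0$. Now (3.2) gives $0\le k_I'\le Ck_I+C\int_{I(0)}P_0$, so
$$
c|I(0)|\le|I(t)|\le C\int_{I(0)}(1+P_0). \tag{3.10}
$$

Applied to the minimum and maximum of two trajectories with the same starting point, (3.10) shows that they coincide. So the flow $X$ is unique and order preserving, and it fixes $0$ and $1$. By (3.10), $X(\cdot,t)$ is an absolutely continuous homeomorphism of $[0,1]$ with Lipschitz inverse, and $J\ge c$. Both maps preserve null sets.

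### Step 6. Lagrangian form

If $Df=G$, changing variables in (2.2) gives
$$
J\,f\circ X=f_0+\int_0^tJ\,(G+u_xf)\circ X\quad\text{a.e.}
$$
Use this also for $f=1$ and divide. For a.e. $y$, the function $f\circ X$ then has a representative that is absolutely continuous in $t$, with initial value $f_0(y)$ and derivative $G\circ X$.

In Lagrangian formulas we omit "$\circ X$", and $\partial_t$ is taken at fixed $y$. We obtain
$$
\begin{gathered}
J_t=u_y,\quad \rho J=\rho_0,\quad (Jb)_t=\beta w_y,\quad \Phi_t=\Sigma,\quad \Phi_y=\rho_0v,\\
\mu u_y=J(\sigma+P),\qquad \nu w_y=J(S-\beta b),\qquad \theta=\frac\beta\nu\int_0^tgS .
\end{gathered}\tag{3.11}
$$
With $K=J/g$,
$$
\mu K_t=KP,\qquad r_t=-\Big(\kappa+\frac P\mu\Big)(r+\theta),\qquad P=A\Big(\frac{\rho_0}{gK}\Big)^\gamma+\frac{|r+\theta|^2}{2g^2}, \tag{3.12}
$$
and $(K,r)(0)=(1/g_0,\,g_0b_0)$.

The function $L=e^{\kappa t}K$ is nondecreasing in $t$. It satisfies $L_t=(\kappa+P/\mu)L$ and $(Lr)_t=-L_t\theta$. Therefore
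$$
b=\frac{e^{-\kappa t}b_0}J+\zeta,\qquad \zeta=\frac1g\Big(\theta-\frac1L\int_0^t\theta L_t\,ds\Big),\qquad|\zeta|\le C. \tag{3.13}
$$
Along a.e. trajectory, (3.9) gives $q_t\le-qP/\mu\le-cq^2$. Hence
$$
P\le C\min\{1/t,\ 1+P_0\}. \tag{3.14}
$$
Consequently $\rho_0/J\le Ct^{-1/\gamma}$ and $|b_0|/J\le Ct^{-1/2}$, so $J\ge c\omega$. The same bounds give
$$
K_t\le C\big(K+\rho_0t^{1/\gamma-1}+|b_0|t^{-1/2}\big),
$$
so $J\le C\omega$. This proves Theorem 1(c) for every weak solution.

Changing variables in (3.7) and in the dissipation gives
$$
\iint\big(\omega|\Sigma|^2+\omega P^2+|v_y|^2/\omega\big)\,dy\,dt\le C. \tag{3.15}
$$
Since $\rho_0/\omega\le t^{-1/\gamma}$, we also have, for any functions $V$ and $Z$,
$$
\int_0^t\!\!\int\rho_0|V||Z|\le C\,\|\sqrt{\rho_0}V\|_{L^\infty(0,t;L^2)}\|\sqrt\omega Z\|_{L^2(\Omega\times(0,t))}. \tag{3.16}
$$

Away from $t=0$, $\omega$ is comparable to the fixed weight $\omega(\cdot,T)$, so mollification in time converges in the weighted $L^2$ spaces. We have $g_t,\chi_t\in L^2(\omega)$ and $g_y,\chi_y\in L^2(1/\omega)$. Time mollification therefore justifies
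$$
(g\chi_t)_y-(g\chi_y)_t=g_y\chi_t-g_t\chi_y\qquad(t>0).
$$
The right side lies in $L^1(Q)$ by (3.16). As $t\to0$, $g\chi_y\to g_0\rho_0w_0$ weakly, because $(g,\chi)$ converges uniformly and $\chi_y$ is bounded in $L^{\gamma_*}$. Integrating in time gives
$$
\theta_y=\frac\beta\nu\Big(g\rho_0w-g_0\rho_0w_0+\frac1\mu\int_0^tg\rho_0(uS-\sigma w)\,ds\Big). \tag{3.17}
$$

### Step 7. Energy equality

**Lemma 4.** Let $V(\cdot,t)\in W_0^{1,1}$, $\iint(|V_y|^2/\omega+\omega|Z|^2)<\infty$ and $V_0\in L^2(\rho_0dy)$. Suppose that $\Gamma=\int_0^tZ$ is bounded and $\Gamma_y=\rho_0(V-V_0)$. Then for a.e. $t$,
$$
\frac12\int\rho_0|V|^2+\int_0^t\!\!\int Z\cdot V_y=\frac12\int\rho_0|V_0|^2 .
$$

*Proof.* The hypotheses give $V\in L^2_tL^\infty_y$. Mollify $(\rho_0V)_t=Z_y$ in time and multiply by the mollified $V$. In the limit, $\frac d{dt}\frac12\int\rho_0|V|^2=-\int Z\cdot V_y$ on $(0,T)$. It remains to identify the initial value.

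We have $\omega\le C(1+tP_0)$ and $\int|\Gamma|^2dy\le t\iint|Z|^2$. Since $\Gamma$ is bounded, $\int\omega|\Gamma|^2dy=O(t)$. Choose $t_k\to0$, outside the exceptional null sets, with $t_k\int|V_y|^2/\omega\to0$. At these times
$$
\int\rho_0(V-V_0)\cdot V=-\int\Gamma\cdot V_y\to0 .
$$
In particular $V(t_k)$ is bounded in $L^2(\rho_0dy)$. It converges weakly to $V_0$, because $\int\rho_0(V-V_0)\cdot\phi=-\int\Gamma\cdot\phi_y\to0$ for $\phi\in C_c^\infty$. The last display makes the convergence strong. ∎

Apply the lemma to $(V,Z)=(v,\Sigma)$ and use
$$
(JW)_t=-Pu_y+\beta b\cdot w_y. \tag{3.18}
$$
This gives the energy equality. All constants above therefore depend only on the parameters and on upper bounds for $T$ and $E_0$.

A weak solution can be restarted at a.e. time, with energy at most $E_0$. Applying (3.14) on time intervals of length at most two proves Theorem 1(b).

## 4. Uniqueness

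Take two weak solutions with the same data, each in its own Lagrangian coordinates, and write $\delta f=f-\tilde f$. By (1.2) and (3.13),
$$
J\simeq\tilde J\simeq L\simeq\tilde L\simeq\omega,\qquad 1+P\simeq1+\tilde P\simeq1+(\rho_0/\omega)^\gamma+|b_0|^2/\omega^2 .
$$
Define
$$
\eta(t)=\operatorname*{ess\,sup}_{\Omega\times(0,t)}\big(|\delta\Psi|+|\delta\theta|\big),\qquad
\mathcal U(t)=\operatorname*{ess\,sup}_{(0,t)}\int\rho_0|\delta v|^2+\int_0^t\!\!\int\omega|\delta\Sigma|^2 .
$$

**The potentials control the Jacobian and the field.** We claim that
$$
|\delta J|\le C\omega\eta,\qquad|\delta P|+|\delta b|\le C(1+P)\eta. \tag{4.1}
$$
Fix $y$ and put
$$
j=\delta\log J,\qquad \lambda=\delta\log L=j-\delta\Psi/\mu,\qquad N(t)=\sup_{[0,t]}(|j|+|\delta\zeta|).
$$
By (3.13),
$$
P=\Big[A\rho_0^\gamma J^{-\gamma}+\tfrac12e^{-2\kappa t}|b_0|^2J^{-2}\Big]+R,\qquad R=e^{-\kappa t}b_0\cdot\zeta/J+\tfrac12|\zeta|^2 .
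$$
The bracket is nonincreasing in $J$. The mean value theorem gives
$$
\delta P=-aj+\delta R,\qquad 0\le a\le C(1+P),\qquad|\delta R|\le C(1+|b_0|/\omega)N\le Ct^{-1/2}N. \tag{4.2}
$$
Since $\mu\lambda_t=\delta P$, we have $\mu\lambda_t+a\lambda=-a\,\delta\Psi/\mu+\delta R$ and $\lambda(0)=0$. Because $a\ge0$, Duhamel's formula gives
$$
|\lambda|+|j|\le C\mathcal N(t),\qquad\mathcal N(t):=\eta(t)+\int_0^ts^{-1/2}N(s)\,ds .
$$

Next, $|\delta L_t|\le CL(1+P)(|\lambda|+|j|)+CL|\delta R|$. As $L$ is nondecreasing and $LP\le\mu L_t$, it follows that
$$
\int_0^t|\delta L_t|\,ds\le CL(t)\mathcal N(t).
$$
The formula for $\zeta$ now gives $|\delta\zeta|\le C\mathcal N$. Thus $N\le C\mathcal N$, and Gronwall's lemma gives $N\le C\eta$, with $C$ independent of $y$. Together with (3.13) and (4.2), this proves (4.1).

**Energy estimate.** By (3.11) and (4.1),
$$
\big|\delta v_y-J(\delta\sigma/\mu,\ \delta S/\nu)\big|\le C\omega(1+P+|\tilde\Sigma|)\eta. \tag{4.3}
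$$
Apply Lemma 4 with $V=\delta v$, $Z=\delta\Sigma$, $V_0=0$ and $\Gamma=\delta\Phi$. Young's inequality gives
$$
\mathcal U(t)\le C\int_0^tm\,\eta^2\,ds,\qquad m=\int\omega(1+P^2+|\tilde\Sigma|^2)\,dy. \tag{4.4}
$$
By (3.15), $m\in L^1(0,T)$.

**The energy controls the potentials.** We use $\|f\|_\infty\le\|f\|_1+\|f_y\|_1$. The identities $\delta\Psi=\int_0^t\delta\sigma$ and $\delta\Psi_y=\rho_0\delta u$ give $|\delta\Psi|+|\delta g|\le C\mathcal U^{1/2}$. Then (3.11) gives $\|\delta\theta\|_1\le C\mathcal U^{1/2}$.

Subtracting the two identities (3.17) and using (3.15) and (3.16), we get
$$
\|\delta\theta_y\|_1\le C\mathcal U^{1/2}+C\int_0^t\!\!\int\rho_0\big(|\delta v||\Sigma|+|\tilde v||\delta\Sigma|\big)\le C\mathcal U^{1/2}.
$$
Hence $\eta^2\le C\mathcal U$. By (4.4) and Gronwall's lemma, $\mathcal U=\eta=0$.

By (4.1), the flows, densities and fields coincide. By (4.3), $\delta v_y=0$, so the velocities coincide, including in the vacuum. This proves uniqueness.

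## 5. Existence and continuous dependence

### Regular data

Put $h=Jb$ and $\mathsf M=\operatorname{diag}(\mu,\nu,\nu)$. The Lagrangian system is
$$
J_t=u_y,\qquad h_t=\beta w_y,\qquad\rho_0v_t=\big(\mathsf Mv_y/J+(-P,\beta b)\big)_y .
$$
Start from $(J_1,h_1,v_1)\in H^1\times H^1\times H_0^1$ with $\min J_1>0$, and let
$$
\mathcal X=H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2)\cap C([0,\tau];H_0^1).
$$
Given $v^\circ$ in a ball of $\mathcal X$, compute $J,h$ from the first two equations with velocity $v^\circ$. Then solve the linear Dirichlet problem
$$
\rho_0v_t-(\mathsf Mv_y/J_1)_y=\big((J^{-1}-J_1^{-1})\mathsf Mv_y^\circ+(-P,\beta b)\big)_y,\qquad v(0)=v_1 .
$$
The map $v^\circ\mapsto(J-J_1,h-h_1)\in C_tH^1$ is linear with norm $O(\sqrt\tau)$, and $H^1$ is an algebra. So on the ball, the right side has norm and Lipschitz constant $O(\sqrt\tau)$ in $L^2_{t,y}$. The standard $L^2$ parabolic estimate makes $v^\circ\mapsto v$ a contraction of a large ball for small $\tau$. The time $\tau$ depends only on $\rho_0$, $\min J_1$ and the $H^1$ norms of the data.

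Starting from $(1,b_0,v_0)$, we obtain a solution on a maximal interval $[0,T_*)$. In Eulerian variables it is a weak solution, so Section 3 applies.

Let $\Sigma^*=(\sigma^*,S^*)=\Sigma-(-P_\infty,\beta\bar b)$ and
$$
\mathcal F=\int J\,\Sigma^*\cdot\mathsf M^{-1}\Sigma^*\,dy,\qquad\mathcal R=\int\rho_0|v_t|^2dy .
$$
We have $\mathsf Mv_y=J\Sigma^*+J\Delta$, where $\Delta=(P-P_\infty,\,-\beta(b-\bar b))$. Also $\mathcal R=\int\Sigma_y^*\cdot v_t$. Integrating by parts in the duality of $H^1$ with its dual, we get
$$
\tfrac12\mathcal F'+\mathcal R=-\tfrac12\int u_y\,\Sigma^*\cdot\mathsf M^{-1}\Sigma^*-\int\Sigma^*\cdot\mathsf M^{-1}(J\Delta)_t .
$$
When $P$ is bounded, $|(J\Delta)_t|\le C|v_y|$. Since $\int J=\int\rho_0=1$, we also have $\|\Sigma^*\|_\infty\le C\sqrt{\mathcal F}+\sqrt{\mathcal R}$. The right side is thus at most $C(1+\sqrt{\mathcal F}+\sqrt{\mathcal R})\sqrt{\mathcal F\mathcal D}$. Hence
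$$
\mathcal F'+\mathcal R\le C(\mathcal D\mathcal F+\mathcal D+\mathcal F), \tag{5.1}
$$
where $C$ depends only on the parameters, $E_0$ and an upper bound for $P(\cdot,t)$.

Suppose $T_*<\infty$. By (1.2) and (3.14), $J,1/J,P$ are bounded on $[0,T_*)$. Then (5.1) bounds $v$ in $L^\infty_tH^1$ and $\Sigma$ in $L^2_tH^1$. Differentiating $\mu J_t=J(\sigma+P)$ and $\nu h_t=\beta(JS-\beta h)$ in $y$ gives
$$
\frac d{dt}\|(J_y,h_y)\|_2\le C(1+\|\Sigma\|_{H^1})\big(1+\|(J_y,h_y)\|_2\big).
$$
So all the $H^1$ norms stay bounded, contradicting maximality. Thus $T_*=\infty$.

### Passage to the limit

Let the data converge as in Theorem 1(d), and let $(\rho^n,v^n,b^n)$ be corresponding global weak solutions. We pass to subsequences freely. We may assume that $(\rho_0^n,b_0^n)$ converges a.e. and that $1+P_0^n\le P^\sharp\in L^1$.

In Lagrangian variables, $g^n$ converges uniformly by (H). By (3.8), (3.11), (3.16) and (3.17), $\theta^n$ is bounded in $L^\infty\cap W^{1,1}(Q)$, so it converges a.e.

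For a.e. fixed $y$, the solutions $(K^n,r^n)$ of (3.12) remain in a compact subset of $(0,\infty)\times\mathbb R^2$. There the right side is Lipschitz in $(K,r,g,\theta,\rho_0)$. Gronwall's lemma shows that $(K^n,r^n)(y,\cdot)$ is Cauchy in $C[0,T]$. Thus $J^n$ and $b^n\circ X^n$ converge a.e., to limits $J\ge c$ and $\hat b$. By (1.2) and (3.13),
$$
J^n(1+P^n\circ X^n)\le CP^\sharp .
$$
Hence $X^n\to X:=\int_0^yJ$ uniformly. Define $\rho,b$ by $\rho\circ X=\rho_0/J$ and $b\circ X=\hat b$.

Change of variables and dominated convergence give
$$
\iint F(\rho^n,b^n)\varphi\,dx\,dt\to\iint F(\rho,b)\varphi\,dx\,dt
$$
for $\varphi\in C(\overline Q)$ and continuous $F$ with $|F|\le C(1+P)$. This includes weak convergence and convergence of norms. So $(\rho^n,b^n)\to(\rho,b)$ strongly in $L^\gamma(Q)\times L^2(Q)$, and also in $L^2_tL^1_x$.

In Eulerian variables $v^n\rightharpoonup v$ in $L^2_tH_0^1$. Therefore $\rho^nv^n\to\rho v$ and $u^nb^n\to ub$ against bounded test functions. By (H), the Eulerian potentials $\Phi^n$ converge uniformly, and the limit satisfies $\Phi_x=\rho v$. For $\varphi\in C^1(\overline Q)$,
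$$
\iint\rho^nv^n\otimes v^n\,\varphi=-\iint\Phi^n\otimes(v^n\varphi)_x\to\iint\rho v\otimes v\,\varphi .
$$
So the limit has bounded energy, is a weak solution, and satisfies $\int_0^TE^n\to\int_0^TE$. A diagonal argument covers all $T$.

Regular data are dense. Indeed, choose smooth $b_0^n$ with mean $\bar b$ and smooth $\rho_0^n>0$ of mass one. Then put $v_0^n=\phi^n/\sqrt{\rho_0^n}$, where $\phi^n\in C_c^\infty$ tends to $\sqrt{\rho_0}v_0$ in $L^2$. This proves existence.

For Theorem 1(d), uniqueness shows that the whole sequence converges. Integrating the energy equalities over $(0,T+1)$ gives
$$
\int_0^{T+1}(T+1-t)\mathcal D^n\,dt\to\int_0^{T+1}(T+1-t)\mathcal D\,dt .
$$
With weak convergence, this yields $v^n\to v$ strongly in $L^2(0,T;H_0^1)$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

If $\beta=0$ and $J_\infty>0$, put $\alpha=A(\rho_0/J_\infty)^\gamma/\Pi\in[0,1]$. Otherwise put $\alpha=1$. We regard $\alpha$ as constant along trajectories.

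By its definition, $z$ solves the continuity equation and has mass one. By (1.3), $z\le C(\rho+|b|)$. Also $\langle B\rangle=0$. For $k>1$ let
$$
H_k(z)=\frac{z^k-z}{k-1}+1-z=z\int_1^z\frac{s^k-1}{s^2}\,ds,
$$
and set
$$
W_*=\Pi\big(\alpha H_\gamma(z)+(1-\alpha)H_2(z)\big)+\tfrac12|B|^2,\qquad \pi=\Pi\big(\alpha z^\gamma+(1-\alpha)z^2-1\big).
$$
Using $\int\alpha z\,dx=\int\alpha J_\infty\,dy$, we find in both cases
$$
\mathcal E=\int\big(\tfrac12\rho|v|^2+W_*\big)dx,\qquad P-P_\infty=\pi+\bar b\cdot B+\tfrac12|B|^2. \tag{6.1}
$$

### Part (a)

In this part constants depend only on the quantities listed in Theorem 2(a). The integral formula for $H_k$ and the bound $|s^k-1|\ge|s-1|$ give
$$
z\log z-z+1\le H_k(z)\le(z^k-1)(z-1),\qquad(z-1)^2\le(z^k-1)(z-1).
$$
Put $Y=\int\pi(z-1)\,dx$. We use $\Pi\ge A$, the bound $\int\rho|v|^2\le\|v_x\|_2^2$, and Pinsker's inequality $\|z-1\|_1^2\le2\int z\log z$. They give
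$$
A\|z-1\|_2^2\le Y,\qquad A\|z-1\|_1^2\le2\mathcal E,\qquad\mathcal E\le C\mathcal D+Y+\tfrac12\|B\|_2^2. \tag{6.2}
$$
Define
$$
\mathcal I_1=\int\rho u\Big(\int_0^x(z-1)\Big)dx,\qquad\mathcal I_2=\frac1\beta\int\rho w\cdot\Big(\int_0^xB\Big)dx,
$$
with $\mathcal I_2=0$ if $\beta=0$. By (6.2), $|\mathcal I_1|+|\mathcal I_2|\le C\mathcal E$.

Since $z$ and $b$ are bounded away from $t=0$, (3.5) applies. Using (6.1), (6.2) and $z-1\ge-1$, we get
$$
\mathcal I_1'=-\int\rho u^2-\mu\int u_x(z-1)+\int(P-P_\infty)(z-1)\ge\tfrac12Y-C\mathcal D-C\|B\|_2^2 .
$$
For $\beta\ne0$,
$$
\mathcal I_2'=\frac1\beta\int\rho w\cdot(\beta w-u\bar b)-\frac\nu\beta\int w_x\cdot B-\|B\|_2^2\le C\mathcal D-\tfrac12\|B\|_2^2 .
$$
The resulting inequality is trivial for $\beta=0$.

Put $\mathcal L=\mathcal E+\varepsilon_2(\mathcal I_2-\varepsilon_1\mathcal I_1)$, choosing first $\varepsilon_1$ and then $\varepsilon_2$ small. Since $\mathcal E'=-\mathcal D$, we obtain $\frac12\mathcal E\le\mathcal L\le\frac32\mathcal E$ and $\mathcal L'\le-c\mathcal L$ on $(0,\infty)$. This proves (a).

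### Part (b)

Constants may now depend on all the parameters and on $E_0$. For $t\ge\frac12$, Theorem 1(b) bounds $z$ and $b$, so $|\pi|\simeq|z-1|$. With $\Delta=(P-P_\infty,-\beta B)$ as in Section 5, (6.1) gives
$$
W_*\simeq|z-1|^2+|B|^2\simeq|\Delta|^2. \tag{6.3}
$$
This gives the $L^2$ bounds in (b), as well as $\mathcal F\le C(\mathcal D+\mathcal E)$ and $\mathcal D\le C(\mathcal F+\mathcal E)$. By (a) and the energy equality, $\int_t^\infty(\mathcal D+\mathcal E)\le Ce^{-ct}$.

For regular data, (5.1) becomes $\mathcal F'+\mathcal R\le C\mathcal D\mathcal F+C(\mathcal D+\mathcal E)$. Hence, for $s\ge\frac12$,
$$
\sup_{[s,\infty)}\mathcal F+\int_s^\infty\mathcal R\le C\big(\mathcal F(s)+e^{-cs}\big).
$$
Average over $s\in(t-\frac12,t)$ and use $\|\Sigma_x\|_2^2\le\|\rho\|_\infty\mathcal R$. In Eulerian norms, this gives
$$
\|v(t)\|_{H^1}^2+\int_t^\infty\|\Sigma^*\|_{H^1}^2\,ds\le Ce^{-ct}\qquad(t\ge1). \tag{6.4}
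$$
The constants are uniform along the approximation in Section 5, and $P_\infty^n\to P_\infty$. By weak lower semicontinuity, (6.4) holds for all finite-energy data. This proves (b).

### Part (c)

Along trajectories, (3.11) and (3.18) give
$$
(JW_*)_t=-\Delta\cdot v_y=-J\Delta\cdot\mathsf M^{-1}(\Delta+\Sigma^*)\le-c_1JW_*+CJ\|\Sigma^*\|_\infty^2\qquad(t\ge1).
$$
Considering $z\ge\frac12$ and $z<\frac12$ separately, and using (6.3) and $z\le C$, we have
$$
J_\infty/C\le J\le2J_\infty+CJW_*. \tag{6.5}
$$
Insert the upper bound in the last term of the differential inequality. Gronwall's lemma, (6.4), (1.2) and (1.3) then give
$$
JW_*(t)\le C\big(JW_*(1)+J_\infty\big)e^{-c't}\le C(1+\rho_0+|b_0|)e^{-c't}.
$$
By (6.3), this is the estimate in (c).

In each of the two listed cases, $J_\infty/(1+\rho_0+|b_0|)$ has a positive lower bound. So (6.5) gives uniform convergence. If $\rho_0,1/\rho_0,b_0\in L^\infty$, then (1.2) and (6.5) give $J\simeq1$ for all time. The uniform bounds follow from this, (3.14) and Theorem 1(b).

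### Part (d)

Constants may now depend on the regular data. By the implicit function theorem, $J_\infty,\alpha\in H^1$. In Lagrangian variables,
$$
\mu z_t=-z(P-P_\infty+\sigma^*),
$$
and, if $\beta\ne0$,
$$
B_t=-\frac b\mu(P-P_\infty+\sigma^*)-\kappa B+\frac\beta\nu S^* .
$$
Put $U=(z-1,B)$, $d=\Pi(\alpha\gamma+2(1-\alpha))\ge A$ and $\ell=dz_y+\bar b\cdot B_y$. By (6.1),
$$
P_y=\ell+O\big(|U|(|U_y|+|\alpha_y|)\big).
$$
Differentiating the equations in $y$ therefore gives, for $t\ge1$,
$$
\tfrac12\big(dz_y^2+|B_y|^2\big)_t+\frac{\ell^2}\mu+\kappa|B_y|^2\le C(|U|+|\Sigma^*|)|U_y|^2+C\big(|U||\alpha_y|+|\Sigma_y|\big)|U_y| .
$$
We have $\ell^2/\mu+\kappa|B_y|^2\ge c_2|U_y|^2$, since either $\kappa>0$ or $B=0$.

Because $J\simeq1$, the $H^1$ norms in $x$ and in $y$ are equivalent. By (c) and (6.4), $\|U\|_\infty+\|\Sigma^*\|_\infty$ is integrable on $(1,\infty)$, and $\int_t^\infty(\|U\|_\infty^2+\|\Sigma_y\|_2^2)$ decays exponentially. Integrating in $y$ and applying Young's inequality and Gronwall's lemma shows that $\|U_y\|_2$ decays exponentially. Together with (b), this proves (d). ∎
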